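# Topological characteristic factors for commuting transformations and flows along arbitrary polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao and Xu proved that the $d$-step pro-nilfactor of a minimal $\mathbb R$-flow is characteristic for $d$ distinct linear iterates. We show that the $(d-1)$-step factor suffices, even for $d$ arbitrary distinct real polynomials. We prove their conjecture on commuting transformations, also with the optimal order $d-1$. We prove a saturation theorem for arbitrary polynomial iterates in minimal $\mathbb Z^m$-systems, and deduce a characterization of joint transitivity for all such iterates.

## 1. Introduction

Throughout, an abelian group $G$ acts minimally on a compact metric space $X$ by homeomorphisms $T^g$. For $1\le k\le\infty$, let $\pi_k:X\to X_k=X/\mathbf{RP}^{[k]}$ be the quotient by the regionally proximal relation of order $k$.

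Let $A$ be an abelian group, let $p_1,\dots,p_d:A\to G$ vanish at $0$, and put $p_0=0$. Set
$$L_x=\overline{\{(T^{p_1(a)}x,\dots,T^{p_d(a)}x):a\in A\}}.$$
A tuple $(U_0,\dots,U_d)$ of open sets is *void* if $\bigcap_{i=0}^dT^{-p_i(a)}U_i=\emptyset$ for all $a\in A$. We call a factor $\pi:X\to Z$ *characteristic* if $(\operatorname{int}\pi U_i)_i$ is void in $Z$ whenever $(U_i)_i$ is void in $X$.

By Lemma 2.1, this implies the usual formulation of [G, GHSWY, SX]: after almost one-to-one modifications that make $\pi$ open, $L_x$ is $\pi\times\dots\times\pi$-saturated for a residual set of $x$.

### Previous results

- For one transformation, $X_\infty$ is characteristic for linear iterates (Glasner–Huang–Shao–Weiss–Ye [GHSWY]) and for polynomial iterates (Qiu [Q], Huang–Shao–Ye [HSY]). Ye and Yu [YY] obtained a finite order depending on the polynomials, equal to $d-1$ for arithmetic progressions.
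- Álvarez [A1] obtained $X_{d-1}$ for $p_i(g)=ig$ when $G$ is finitely generated.
- For $\mathbb R$-flows, Shao and Xu [SX, Theorem 1.3] proved that $X_d$ is characteristic for $\alpha_1t,\dots,\alpha_dt$. For real polynomials they stated that $X_\infty$ is characteristic.
- Shao and Xu conjectured [SX, Conjecture 1] that $X_\infty$ is characteristic for $T_1^n,\dots,T_d^n$ when the $T_i$ commute and all $T_i$ and $T_iT_j^{-1}$ ($i\ne j$) are minimal, and that $X_{d-1}$ is characteristic in the distal case.
- Donoso, Koutsogiannis and Sun [DKS] characterized joint transitivity for linear iterates and asked for a polynomial version.
- Álvarez [A2] proved a saturation theorem for commuting transitive transformations along polynomials of distinct degrees, and more generally along "very nice" families. He characterized joint transitivity for distinct degrees and conjectured the same criterion for pairwise independent polynomials.

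### New results

A subgroup of $G$ is *transitive* if it acts topologically transitively. It is *large* if it contains a finite-index subgroup of a transitive subgroup. For $0\le i<j\le d$, let $H_{ij}$ be the subgroup generated by the values of $p_i-p_j$.

**Theorem A.** *Let $G$ and $A$ be any abelian groups, let $d\ge2$, and let the $p_i$ be homomorphisms. If all $H_{ij}$ are large, then $X_{d-1}$ is characteristic.*

For $A=\mathbb Z$ this proves the Shao–Xu conjecture, with $X_{d-1}$ in place of $X_\infty$ and with transitivity in place of minimality.

**Theorem B.** *Let $G=\mathbb Z^m$, and let the $p_i:\mathbb Z^r\to\mathbb Z^m$ be polynomial maps. If all $H_{ij}$ are large, then $X_\infty$ is characteristic.*

There is no assumption on degrees or leading coefficients, and no single element of $G$ need be transitive.

**Theorem C.** *Let $G=\mathbb R^m$ act continuously, let $d\ge2$, and let the $p_i:\mathbb R^r\to\mathbb R^m$ be polynomial maps. If all $H_{ij}$ are transitive, then $X_{d-1}$ is characteristic. In particular, in every minimal $\mathbb R$-flow, $X_{d-1}$ is characteristic for any $d$ distinct nonzero real polynomials vanishing at $0$.*

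A family $(R_n)$ of homeomorphisms is *transitive* if for all nonempty open $U,V$ some $U\cap R_n^{-1}V$ is nonempty.

**Corollary D.** *Let $G=\mathbb Z^m$, and let the $p_i:\mathbb Z^r\to\mathbb Z^m$ be polynomial maps. Put $R_n=T^{p_1(n)}\times\dots\times T^{p_d(n)}$. The following are equivalent.*

1. *$L_x=X^d$ for a residual set of $x$ (joint transitivity).*
2. *$(R_n)$ is transitive on $X^d$, and $(T^{p_i(n)-p_j(n)})_n$ is transitive on $X$ for $1\le i<j\le d$.*
3. *$(R_n)$ is transitive on $X^d$, and $H_{ij}$ is large for $1\le i<j\le d$.*

This solves the polynomial problem of [DKS]. It also proves the conjecture of [A2]. Indeed, for iterates $T_i^{q_i(n)}$ with the $T_i$ transitive and the $q_i$ pairwise independent modulo constants, $H_{ij}$ has finite index in $\langle T_i,T_j\rangle$ and so is large.

The order $d-1$ cannot be lowered in general. For example, the map $(x_1,\dots,x_{d-1})\mapsto(x_1+\alpha,x_2+x_1,\dots,x_{d-1}+x_{d-2})$ on $\mathbb T^{d-1}$ satisfies $\sum_i(-1)^i\binom diT^{in}x=0$, so no proper factor is characteristic for $p_i(n)=in$. Progressions in $(d-1)$-step nilflows obey the analogous Hall–Petresco constraint. For nonlinear *integer* polynomials we do not claim a finite order, so Theorem B does not recover the smaller factors found in the special cases of [YY, A2].

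### Method

The main tool is an elementary topological substitute for the Cauchy–Schwarz inequality (Lemmas 3.1 and 3.2). It resembles Walsh's reduction [W] and the colour-focusing arguments of [BL, Q]. Section 5 combines it with Bergelson's PET induction [B] and an induction on subspaces of $\mathbb Q^m$. The latter is inspired by concatenation [TZ] and seminorm smoothing [FK] in ergodic theory.

## 2. Preliminaries

A *pattern* is a finite set $\mathcal P$ of maps from a common abelian group to $G$, all vanishing at $0$. For open $V$ put
$$D(\mathcal P,V)=\bigcup_a\bigcap_{f\in\mathcal P}T^{-f(a)}V\ \supseteq V.$$
Empty intersections equal $X$. Write $\partial_kf(a)=f(a+k)-f(k)$.

For subgroups $K_1,\dots,K_s\le G$, let $\Box(K_1,\dots,K_s)$ be the pattern on $\prod_l K_l$ consisting of the maps $h\mapsto\epsilon\cdot h$ with $\epsilon\in\{0,1\}^s\setminus\{0\}$. Let
$$\mathbf Q(K_1,\dots,K_s)=\overline{\{(T^{\epsilon\cdot h}z)_{\epsilon\in\{0,1\}^s}:z\in X,\ h_l\in K_l\}}.$$
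For a factor $Y$ of $X$, let $N_p(Y)$ be the closure of $\{(T^{p_i(a)}y)_{i=0}^d:y\in Y,\ a\in A\}$. A tuple is void exactly when its product misses $N_p(Y)$.

We use the following known results.

**(F1)** [V] A factor map of minimal systems sends nonempty open sets to sets with nonempty interior. It is open if the systems are distal. The Ellis semigroup of a distal system is a group. Every factor map $\pi:X\to Z$ has an *O-diagram*: minimal almost one-to-one extensions $\sigma:X^*\to X$ and $\theta:Z^*\to Z$, and an open factor map $\pi^*:X^*\to Z^*$ with $\theta\pi^*=\pi\sigma$. If $\pi$ is open, one takes $\pi^*=\pi$.

**(F2)** [HKM, SY, GGY] Each $\mathbf{RP}^{[k]}$ is a closed invariant equivalence relation, and $X_k$ is distal. For $s\ge2$, we have $(x,y)\in\mathbf{RP}^{[s-1]}$ if and only if $(x,y,\dots,y)\in\mathbf Q(G,\dots,G)$, with $s$ copies of $G$.

**(F3)** [BL] Let $G=\mathbb Z^m$, let $W\ne\emptyset$ be open, and let $q_1,\dots,q_l:\mathbb Z\to G$ be polynomials vanishing at $0$. Then $W\cap\bigcap_iT^{-q_i(t)}W\ne\emptyset$ for infinitely many $t$.

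The remaining facts are needed only for Theorem C and Corollary D.

**(F4)** [GMV] If $G=\mathbb Z^m$ or $\mathbb R^m$ and $k<\infty$, then $X_k$ is an inverse limit of minimal nilsystems.

**(F5)** [Sh] Let $\mathcal N/\Gamma$ be a nilmanifold with $\mathcal N$ connected and simply connected. Let $\Theta:\mathbb R^r\to\mathcal N$ be polynomial with $\Theta(0)=1$. For each $y$, the closure of $\Theta(\mathbb R^r)y$ is the orbit of $y$ under a subgroup containing $\Theta(\mathbb R^r)$.

**(F6)** [L] A polynomial orbit indexed by $\mathbb Z^r$ in a connected nilmanifold $Y=\mathcal N/\Gamma$ is dense if its projection to the torus $[\mathcal N^\circ,\mathcal N^\circ]\backslash Y$ is dense. Translations act on this torus by unipotent affine maps.

We also use an elementary remark about finitely many open sets:
$$V_i'\subseteq\overline{V_i}\ \text{ for all } i\quad\Longrightarrow\quad\bigcap_iT^{g_i}V_i'\subseteq\overline{\bigcap_iT^{g_i}V_i}.\tag{1}$$
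In particular, $(V_i')$ is then void if $(V_i)$ is.

**Lemma 2.1.** *If $\pi:X\to Z$ is characteristic, then in its O-diagram $L_x=(\pi^*\times\dots\times\pi^*)^{-1}L_{\pi^*x}$ for a residual set of $x\in X^*$.*

*Proof.* We first show that $\pi^*$ is characteristic. Let $(U_i^*)$ be void, and put $U_i=X\setminus\sigma(X^*\setminus U_i^*)$. Then $\sigma^{-1}U_i$ is open and dense in $U_i^*$. The tuple $(U_i)$ is void, and hence so is $(\theta^{-1}\operatorname{int}\pi U_i)$.

The set $\pi^*\sigma^{-1}U_i$ is open and dense in $\pi^*U_i^*$. By (F1) applied to $\theta$, each of its nonempty open subsets meets $\theta^{-1}\operatorname{int}\pi U_i$. So $(\pi^*U_i^*)$ is void by (1).

Now take $B_1,\dots,B_d$ in a countable base of $X^*$, and set
$$E=\bigcup_a\bigcap_{i\ge1}T^{-p_i(a)}B_i,\qquad \widehat E=\bigcup_a\bigcap_{i\ge1}T^{-p_i(a)}(\pi^*)^{-1}\pi^*B_i.$$
The tuple $(X^*\setminus\overline E,B_1,\dots,B_d)$ is void, so $\widehat E\subseteq\overline E$. Thus $\widehat E\setminus E$ is nowhere dense. Every $x$ outside these countably many sets satisfies the conclusion. ∎

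The next lemma adapts [SX, Lemma 4.2].

**Lemma 2.2.** *Let $s\ge2$ and let $K_1,\dots,K_s$ be large. If $(x,y)\in\mathbf{RP}^{[s-1]}$, then $(x,y,\dots,y)\in\mathbf Q(K_1,\dots,K_s)$.*

*Proof.* Suppose $K$ contains a subgroup of index $M$ in a transitive group $H$. Given $M+1$ nonempty $K$-invariant open sets, some $H$-orbit meets all of them, so two of them intersect. Hence the Boolean algebra of $K$-invariant regular open sets is finite.

The group $K$ is transitive on each atom, and $G$ permutes the atoms. A finite-index subgroup $G'\le G$ fixes all atoms. As $X$ is a finite disjoint union of $G'$-minimal sets, the atoms form a clopen partition of $X$.

Take open sets $U\ni x$ and $V\ni y$, with $V$ inside one atom for each $K_l$. By (F2) there is $g\in G^s$ with
$$O_0=U\cap\bigcap_{\epsilon\ne0}T^{-\epsilon\cdot g}V\ne\emptyset.$$
Since $s\ge2$, we have $V\cap T^{-g_l}V\neq\emptyset$. So $g_l$ fixes one atom of $K_l$. It then fixes all of them, because $G$ is abelian and permutes them transitively.

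We can therefore choose successively $h_l\in K_l$ with $O_l=O_{l-1}\cap T^{g_l-h_l}O_{l-1}\ne\emptyset$. Any $z\in O_s$ satisfies $T^{\epsilon\cdot(h-g)}z\in O_0$ for all $\epsilon$. Thus $z\in U$, and $T^{\epsilon\cdot h}z\in V$ for $\epsilon\ne0$. ∎

Call an open set $E$ *cubic* if every nonempty open $W\subseteq E$ meets an open $V$ such that $D(\Box(K_1,\dots,K_s),V)\subseteq\overline E$ for some large $K_1,\dots,K_s$.

**Lemma 2.3.** *Suppose that for all open $U_0,\dots,U_d$ and all $j$, the set*
$$E_j=\bigcup_a\bigcap_{i\ne j}T^{-(p_i-p_j)(a)}U_i$$
*is cubic. Then $X_\infty$ is characteristic.*

*Proof.* A tuple is void exactly when $U_j\cap E_j=\emptyset$. It suffices to show that a void tuple stays void when $U_j$ is replaced by $\widehat U_j=\pi_\infty^{-1}\operatorname{int}\pi_\infty U_j$, since we can do this for each $j$ in turn.

Suppose $W=E_j\cap\widehat U_j$ is nonempty. Take $V$ and $K_l$ as in the definition, and $y\in V\cap W$. Adding copies of $G$ to the list of $K_l$, we may assume $s\ge2$. There is $x\in U_j$ with $(x,y)\in\mathbf{RP}^{[\infty]}$. By Lemma 2.2, $U_j$ meets $D(\Box(K_1,\dots,K_s),V)\subseteq\overline{E_j}$. So $U_j$ meets $E_j$, a contradiction. ∎

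## 3. Elimination

**Lemma 3.1.** *Let $E$ and $W\neq\emptyset$ be disjoint open sets. Some finite intersection of translates of $E$ meets $W$ and is disjoint from $E$.*

*Proof.* Choose a finite $\Phi\subseteq G$ with $\bigcup_{g\in\Phi}T^{-g}W=X$. Put $\Phi_x=\{g\in\Phi:T^gx\in E\}$, and choose $x$ maximizing $|\Phi_x|$. Take $g_0\in\Phi$ with $T^{g_0}x\in W$. Then $g_0\notin\Phi_x$.

The set $B=\bigcap_{g\in\Phi_x}T^{g_0-g}E$ contains $T^{g_0}x$. If $z\in B\cap E$, then $\Phi_{T^{-g_0}z}\supseteq\Phi_x\cup\{g_0\}$, contradicting maximality. ∎

Fix open sets $U$ and $W$. A *scheme* for $(U,W)$ is a finite family of *entries* $(f_i,V_i)$, with $f_i:A\to G$ vanishing at $0$ and $V_i$ open, such that
$$W\cap\bigcap_iV_i\ne\emptyset,\qquad U\cap\bigcap_iT^{-f_i(a)}V_i=\emptyset\quad\text{for all }a\in A.$$
The pair $(0,U)$ is the *target*; it is not an entry. Entries with the same map may be merged by intersecting their sets.

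**Lemma 3.2 (elimination).** *Let $(f_0,V_0)$ be an entry of a scheme. Let $(f_i,V_i)_{i\in I}$ list the other entries together with the target. There are finitely many shifts $k_j\in A$, and translates $V_{ij}$ of $V_i$, with the following property.*

*For any abelian group $A'$ and any maps $\alpha,\beta_j:A'\to A$ vanishing at $0$, we obtain a scheme for $(U,W)$ by deleting $(f_0,V_0)$, composing the other entries with $\alpha$, and adding the "copies"*
$$\big(f_0\circ\alpha+\partial_{k_j}(f_i-f_0)\circ\beta_j,\ V_{ij}\big)\qquad(i\in I,\ \text{all } j).\tag{2}$$

*If $G=\mathbb Z^m$, $A\cong\mathbb Z^r$, all the maps $f_i$ and $f_0$ are polynomial, and $\Psi$ is a nonzero polynomial on $A$, we can also require $\Psi(k_j)\ne0$ for all $j$.*

*Proof.* Put $q_i=f_i-f_0$ and $E=\bigcup_a\bigcap_{i\in I}T^{-q_i(a)}V_i$. The scheme condition says that $E\cap V_0=\emptyset$. Let $W_0$ be the intersection of $W$ with the sets of all entries.

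By Lemma 3.1 there are finitely many $g_j$ such that $\bigcap_jT^{-g_j}E$ misses $E$ and contains a point $y\in W_0$. Choose $k_j$ so that
$$y\in V_{ij}:=T^{-g_j-q_i(k_j)}V_i\qquad\text{for all }i\in I.$$
Then $y$ lies in $W$ and in all sets of the new family.

Suppose that $x\in U$ and $a'\in A'$ violate the second scheme condition for the new family. Put $z=T^{f_0(\alpha(a'))}x$. The retained entries and the target give $z\in E$. The copies give $T^{g_j+q_i(k_j+\beta_j(a'))}z\in V_i$ for all $i\in I$. So $T^{g_j}z\in E$ for all $j$, a contradiction.

For the last assertion, put $W_1=W_0\cap\bigcap_{i,j}V_{ij}$, and choose $e\in A$ with $\prod_j\Psi(k_j+e)\ne0$. By (F3) there are $t\in\mathbb Z$ and $y'\in W_1$ such that $\prod_j\Psi(k_j+te)\ne0$ and $T^{\partial_{k_j}q_i(te)}y'\in W_1$ for all $i,j$. Now use $y'$ and $k_j+te$ in place of $y$ and $k_j$. ∎

**Proposition 3.3.** *Suppose the maps $f_1,\dots,f_d$ of a scheme for $(U,W)$ are homomorphisms. Then there are $K_1,\dots,K_s\in\{f_1(A),\dots,f_d(A)\}$ and a finite intersection $V$ of translates of $U$ such that*
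$$V\cap W\ne\emptyset,\qquad U\cap D(\Box(K_1,\dots,K_s),V)=\emptyset.$$

*Proof.* We maintain indices $i_1,\dots,i_s$ and a scheme with parameters $(a,h)\in A\times A^s$, starting from $s=0$. Each entry is labelled as one of the following.

- *Type $i$:* its map is $f_i(a)+c(h)$, with $c$ a homomorphism.
- *Cube entry:* its map is $\sum_l\epsilon_lf_{i_l}(h_l)$ with $\epsilon\in\{0,1\}^s\setminus\{0\}$, and its set is a finite intersection of translates of $U$.

Let $i$ be the least type present. Eliminate an entry of type $i$, using a new variable $b\in A$ and the maps $\alpha=(a,h)$, $\beta_j=(a-b,h)$. Since $\partial_kq=q$ for homomorphisms $q$, every copy of a map $f$ is
$$f(a-b,h)+f_i(b).$$
Set $h_{s+1}=b$ and $i_{s+1}=i$.

Copies of the target and of cube entries are cube entries. Copies of entries of type $i'$ have type $i'$. If $i'=i$, the copy has the same map as its original, and we merge them.

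Thus the number of entries of type $i$ drops, and no smaller type appears. After finitely many steps only cube entries remain. Let $V$ be the intersection of their sets. ∎

## 4. Proof of Theorem A

First, $X_\infty$ is characteristic. Take $E_j$ as in Lemma 2.3 and a nonempty open $W\subseteq E_j$. Put $f_i=p_i-p_j$, and choose $k$ such that $W$ meets $\bigcap_{i\ne j}T^{-f_i(k)}U_i$. The entries $(f_i,T^{-f_i(k)}U_i)_{i\ne j}$ form a scheme for $(X\setminus\overline{E_j},W)$. By Proposition 3.3, $E_j$ is cubic, so Lemma 2.3 applies.

We lower the order by a face-by-face argument in the spirit of [HKM, SY]. Let $\psi:X_\infty\to X_{d-1}$ be the factor map, which is open by (F1).

**Lemma 4.1.** *Under the hypotheses of Theorem A, if $(O_i)$ is void in $X_\infty$, then $(\psi O_i)$ is void in $X_{d-1}$.*

*Proof.* Put $Y=X_\infty$ and $N=N_p(Y)$. Since $N$ projects onto $N_p(X_{d-1})$, it suffices to show that $N$ is stable under changing one coordinate within its $\psi$-fibre. Subtracting one $p_j$ from every $p_i$ does not change $N$. So by symmetry we need only treat coordinate $0$.

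The group $\Gamma=\{(g+p_i(a))_{i=0}^d:g\in G,\ a\in A\}$ preserves $N$. For $1\le j\le d$, let $\Gamma_j$ consist of its elements with $j$th coordinate $0$. The zeroth coordinates of the elements of $\Gamma_j$ form $H_{0j}$. The group
$$\Big\{\Big(\gamma+\sum_j\epsilon_j\gamma_j\Big)_{\epsilon\in\{0,1\}^d}:\gamma\in\Gamma,\ \gamma_j\in\Gamma_j\Big\}$$
acts distally on $(Y^{d+1})^{\{0,1\}^d}$. Its Ellis group $\mathcal E$ consists of arrays $c=(c_{\epsilon,i})$ of bijections of $Y$, composed entrywise. Passing to limits gives three properties:

- (a) Each $c_\epsilon=(c_{\epsilon,i})_i$ maps $N$ into $N$.
- (b) For $j\ge1$, the map $c_{\epsilon,j}$ does not depend on $\epsilon_j$.
- (c) $\mathcal E$ contains the array $c^{(j)}$ given by $c^{(j)}_\epsilon=c_{\epsilon'}$, where $\epsilon'$ is $\epsilon$ with its $j$th coordinate set to $1$.

Let $(y_0,\dots,y_d)\in N$ and $\psi y'=\psi y_0$. Lift $(y',y_0)$ to $X$, apply Lemma 2.2, and project back. This shows that $(y',y_0,\dots,y_0)$ lies in the set $\mathbf Q(H_{01},\dots,H_{0d})$ of $Y$. By minimality of $Y$, there is $c\in\mathcal E$ with
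$$c_{0,0}\,y_0=y',\qquad c_{\epsilon,0}\,y_0=y_0\quad(\epsilon\ne0).$$

For $j=1,\dots,d$ in turn, replace $c$ by $c\,(c^{(j)})^{-1}$. The displayed equations persist, because every $c^{(j)}_{\epsilon,0}$ fixes $y_0$. The $j$th step makes $c_\epsilon$ the identity on the face $\epsilon_j=1$, and keeps it so on the earlier faces.

At the end, $c_\epsilon$ is the identity for all $\epsilon\ne0$. By (b), $c_{0,j}$ is the identity for $j\ge1$. By (a), $(y',y_1,\dots,y_d)\in N$. ∎

If $(U_i)$ is void in $X$, the sets $O_i=\operatorname{int}\pi_\infty U_i$ form a void tuple, and hence so do the $\psi O_i$. By (F1), $\pi_\infty U_i\subseteq\overline{O_i}$, so $\pi_{d-1}U_i\subseteq\overline{\psi O_i}$. Theorem A now follows from (1). ∎

## 5. Proof of Theorem B

In this section $G=\mathbb Z^m$. The *span* of a map is the $\mathbb Q$-span of its values. We prove a statement that needs no transitivity hypothesis.

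**Theorem 5.1.** *Let $q_1,\dots,q_d:\mathbb Z^r\to\mathbb Z^m$ be polynomial maps vanishing at $0$, with spans $S_1,\dots,S_d$. Let $U_1,\dots,U_d$ be open, and put $E=\bigcup_n\bigcap_iT^{-q_i(n)}U_i$. Then every nonempty open $W\subseteq E$ meets an open $V$ with*
$$D(\Box(K_1,\dots,K_s),V)\subseteq\overline E,$$
*for some subgroups $K_l$, each of whose spans contains one of the $S_i$.*

Such a $K_l$ contains a finite-index subgroup of the group generated by the values of $q_i$. So Theorem 5.1 and Lemma 2.3 imply Theorem B.

Below, parameter groups are lattices in finite-dimensional rational vector spaces, and maps are rational polynomials vanishing at $0$. Such a map sends a finite-index sublattice into any prescribed lattice of its target space. We may therefore use arbitrary rational polynomial substitutions vanishing at $0$ in Lemma 3.2, shrinking the parameter lattice without further comment.

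### 5.1. A termination lemma

This is an abstract form of PET induction.

**Lemma 5.2.** *Let $w$ map an abelian group to a well-ordered set, with $w(f-g)\le\max(w(f),w(g))$, and $w(0)<w(f)$ for $f\ne0$. Consider the following game on a finite subset $F$. We delete an element $f_0$. An opponent then adds finitely many elements $f'$, each satisfying*
$$w(f'-f)<w(f-f_0)$$
*for some "parent" $f\in F\setminus\{f_0\}$. Then we can force $F$ to become empty in finitely many moves.*

*Proof.* This is clear if $|F|\le1$. Otherwise we induct on $\delta=\max_{f,g\in F}w(f-g)$.

The equivalence relation $w(f-g)<\delta$ divides $F$ into finitely many classes. Each added element lies in the class of its parent. Hence the diameter never exceeds $\delta$, no new class appears, and an emptied class stays empty.

Moves made in one class induce the same game on that class, whose diameter is less than $\delta$. By induction we can empty the classes one after another. ∎

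### 5.2. An auxiliary topology

Call a subspace of $\mathbb Q^m$ *good* if it contains some $S_i$. Let $\tau$ consist of the open sets $O$ with the following property: for each $y\in O$ there are an open $V\ni y$ and a polynomial pattern $\mathcal P$, all of whose members have good span, with $D(\mathcal P,V)\subseteq O$.

The family $\tau$ is a $G$-invariant topology. To check intersections, take the union of two patterns in separate variables. Also $E\in\tau$: if $y\in V=\bigcap_iT^{-q_i(k)}U_i$, use the pattern $\{\partial_kq_i\}$, whose spans are the $S_i$. The word "open" and all closures will still refer to the original topology.

Let $\Sigma$ be an upward closed family of subspaces. Say that $\Sigma$ *controls* if, for every $O\in\tau$ and every nonempty open $W\subseteq O$, there are a pattern $\mathcal L$ of homomorphisms with spans in $\Sigma$ and an open $V$ meeting $W$ such that $D(\mathcal L,V)\subseteq\overline O$.

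**Lemma 5.3.** *If $\Sigma$ controls, we can take $V\in\tau$ and $\mathcal L=\Box(K_1,\dots,K_s)$, with the span of each $K_l$ in $\Sigma$.*

*Proof.* Let $U$ be the largest member of $\tau$ disjoint from $O$. By Lemma 3.1, $U$ is dense in $X\setminus\overline O$. So an open set lies in $\overline O$ exactly when it misses $U$.

Apply Proposition 3.3 to the scheme $(f,V)_{f\in\mathcal L}$ for $(U,W)$. The resulting set is a finite intersection of translates of $U$, and so belongs to $\tau$. ∎

Let $\Sigma_\rho$ consist of the subspaces that are good or have dimension at least $\rho$.

### 5.3. Avoiding one subspace

**Lemma 5.4.** *Suppose $\Sigma_\rho$ controls. Let $P$ be a subspace of dimension $\rho$ that is not good. Then $\{S:S\not\subseteq P\}$ controls.*

*Proof.* Fix $O\in\tau$ and a nonempty open $W\subseteq O$. Call a pattern $\mathcal P$ *admissible* if $D(\mathcal P,V)\subseteq\overline O$ for some open $V$ meeting $W$. These are exactly the sets of maps of schemes for $(X\setminus\overline O,W)$. So Lemma 3.2 turns admissible patterns into admissible patterns.

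Fix a decomposition $\mathbb Q^m=P\oplus R$, and write $f=f^P+f^R$. We need an admissible pattern of linear maps $f$ with $f^R\ne0$.

**Step 1: an initial pattern.** By Lemma 5.3 there is $V_0\in\tau$ meeting $W$ with $D(\Box(K_1,\dots,K_s),V_0)\subseteq\overline O$, where the spans of the $K_l$ lie in $\Sigma_\rho$. No proper subspace of $P$ lies in $\Sigma_\rho$. After reordering, $K_1,\dots,K_e$ therefore each span $P$, and the other $K_l$ are not contained in $P$.

Choose $y\in V_0\cap W$. As $V_0\in\tau$, there are an open $V_1\ni y$ and a pattern $\mathcal P$ with good spans such that $V_1\subseteq D(\mathcal P,V_1)\subseteq V_0$. Since $P$ is not good, $f^R\ne0$ for all $f\in\mathcal P$. With $u_l\in K_l$, consider the maps
$$\begin{cases}\epsilon\cdot u+f(n),\ \ f\in\mathcal P,&\text{if }(\epsilon_1,\dots,\epsilon_e)\ne0,\\ \epsilon\cdot u,&\text{for the other }\epsilon\in\{0,1\}^s\setminus\{0\}.\end{cases}$$
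They form an admissible pattern, as witnessed by $V_1$. With $a=(n,u_{e+1},\dots,u_s)$, it satisfies the case $l=1$ of the following condition.

> $(*_l)$ Every entry has the form $f(a)+\sum_{t=l}^e\eta_tu_t$, where $\eta_t\in\{0,1\}$, the $u_t$ are variables in $P$, and $f^R\ne0$. If all $\eta_t$ vanish, then $f^P$ is linear.

**Step 2: from $(*_l)$ to $(*_{l+1})$.** The idea is to use $u_l$ to absorb the $P$-components produced by elimination.

Write $u=u_l$, and call an entry *active* if $\eta_l=1$. During this step the variables are $a$, $u$, and a growing block $h$, initially $(u_{l+1},\dots,u_e)$. Write active entries as $f(a,h)+u$ and the others as $f(a,h)$. We maintain the condition

> $(\dagger)$ For every active entry, $f^R$ depends on $a$.

It holds initially by $(*_l)$.

To eliminate an active entry $f_0+u$, introduce a new block $b$ of variables of the same size as $a$. For each shift $k=(k^a,k^h,k^u)$ supplied by Lemma 3.2, write
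$$\tilde f(a,h,b)=f(a+b+k^a,\ h+k^h)-f(k^a,k^h),$$
and use the substitutions
$$\alpha=(a,h,u),\qquad\beta=\big(a+b,\ h,\ u+f_0^P-\tilde f_0^P\big).$$
By (2), the copies are
$$\begin{aligned}&\tilde f+f_0-\tilde f_0+u&&\text{for an active entry }f+u,\\&\tilde f+f_0^R-\tilde f_0^R&&\text{for an inactive entry }f,\text{ or the target }f=0.\end{aligned}\tag{3}$$
Then adjoin $b$ to $h$. We check four points.

- The map $f_0-\tilde f_0$ involves no $u_t$. So each copy depends on the $u_t$ through the same sum $\sum\eta_tu_t$ as its original.
- In the second line of (3), the $P$-component is $\tilde f^P$. It is linear if $f^P$ is.
- The $R$-component of every copy is $f_0^R(a,h)$ plus a function of $(a+b,h)$. It is nonzero by $(\dagger)$, as we see by varying $a$ with $a+b$ and $h$ fixed.
- At $k=0$ and $b=0$, an active copy equals its original. So in its $R$-component, some monomial involving $a$ has a coefficient that is a nonzero polynomial in $k$. The last assertion of Lemma 3.2 lets us avoid the zeros of these finitely many polynomials. This preserves $(\dagger)$.

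For termination, let $w(q)$ be the lexicographically largest bidegree $(\deg_a,\deg_h)$ of a monomial of $q$, and put $w(0)=-\infty$. An active copy differs from its original by $\tilde q-q$, where $q=f-f_0\ne0$. In $\tilde q-q$, each monomial of $q$ contributes only terms of smaller $a$-degree, or of the same $a$-degree and smaller $h$-degree. Hence $w(\tilde q-q)<w(q)$.

By Lemma 5.2 we can remove all active entries. Discard $u$, and rename all variables other than $u_{l+1},\dots,u_e$ as $a$. The first three points give $(*_{l+1})$.

**Step 3: reducing the degree.** By $(*_{e+1})$, we now have an admissible pattern all of whose entries satisfy
$$f^R\ne0,\qquad f^P\text{ is linear}.\tag{4}$$
Choose $a_0$ at which no $f^R$ vanishes, and substitute $a=na_0$. The entries become polynomials in one variable $n$, still satisfying (4).

Suppose their maximal degree is $\Delta\ge2$. Eliminate an entry $f_0$ of degree $\Delta$, taking $\alpha$ and all $\beta_j$ to be the identity. A copy of $f$ is
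$$f'=f+\partial_kq-q,\qquad q=f-f_0.$$
Its $P$-component is $f^P$, because $q^P$ is linear.

Its $R$-component is nonzero for all but finitely many $k$. For an entry $f$, this follows by setting $k=0$. For the target, $f'=f_0-\partial_kf_0$ is nonzero whenever $k\ne0$, since $\Delta\ge2$. So Lemma 3.2 lets us preserve (4).

Moreover, $\deg(f'-f)<\deg(f-f_0)\le\Delta$. In particular, $f'$ and $f$ have the same coefficient of $n^\Delta$. By Lemma 5.2 with $w=\deg$, we can remove all entries with a given nonzero coefficient of $n^\Delta$, without creating any new such coefficient. Doing this for each of these coefficients lowers $\Delta$.

Eventually all entries are linear, and (4) completes the proof. ∎

### 5.4. Proof of Theorem 5.1

We show by induction that every $\Sigma_\rho$ controls. For $\rho=0$, take $\mathcal L=\{0\}$ and $V=W$.

For two patterns, write $\mathcal L\oplus\mathcal L'=\{f(a)+f'(a'):f\in\mathcal L,\ f'\in\mathcal L'\}$, in separate variables. Then $D(\mathcal L\oplus\mathcal L',V')\subseteq D(\mathcal L,D(\mathcal L',V'))$. So (1) gives
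$$D(\mathcal L,V)\subseteq\overline O\ \text{ and }\ D(\mathcal L',V')\subseteq\overline V\quad\Longrightarrow\quad D(\mathcal L\oplus\mathcal L',V')\subseteq\overline O.\tag{5}$$

Assume $\Sigma_\rho$ controls. Given $O$ and $W$, take $\mathcal L_0$ and $V_0\in\tau$ from Lemma 5.3. Let $P_1,\dots,P_t$ be those spans of members of $\mathcal L_0$ that have dimension $\rho$ and are not good.

By Lemmas 5.4 and 5.3, we can choose successively linear patterns $\mathcal L_j$ and sets $V_j\in\tau$, for $1\le j\le t$, such that:

- no member of $\mathcal L_j$ has span contained in $P_j$;
- $V_j$ meets $W\cap V_0\cap\dots\cap V_{j-1}$;
- $D(\mathcal L_j,V_j)\subseteq\overline{V_{j-1}}$.

By (5), $D(\mathcal L_0\oplus\dots\oplus\mathcal L_t,V_t)\subseteq\overline O$. The span of a member of this sum is the sum of the spans of its summands. If the first summand has span $P_j$, the total span strictly contains $P_j$. Otherwise the span of the first summand already lies in $\Sigma_{\rho+1}$. Hence $\Sigma_{\rho+1}$ controls.

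The family $\Sigma_{m+1}$ consists exactly of the good subspaces. Applying Lemma 5.3 to it with $O=E$ proves Theorem 5.1, and hence Theorem B. ∎

## 6. Proof of Theorem C

Choose a finitely generated dense subgroup $A_0\cong\mathbb Z^{r'}$ of $\mathbb R^r$. Choose a finitely generated dense subgroup $G_0\cong\mathbb Z^{m'}$ of $\mathbb R^m$ containing the coefficients of the maps $p_i|_{A_0}$, written in integer coordinates on $A_0$.

By continuity, $G_0$ acts minimally, and by (F2) it has the same factors $X_k$. The values of $p_i-p_j$ on $A_0$ generate a dense subgroup of $H_{ij}$, which is therefore transitive. A tuple is void along $A_0$ exactly when it is void along $\mathbb R^r$. So Theorem B shows that $X_\infty$ is characteristic.

Let $A'\le G^{d+1}$ be generated by the vectors $(p_i(t))_{i=0}^d$, and let $\ell_i:A'\to G$ be the coordinate projections. These are homomorphisms with $\ell_0=0$ and $(\ell_i-\ell_j)(A')=H_{ij}$. We claim that
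$$N_p(X_\infty)=N_\ell(X_\infty).\tag{6}$$

Both sides commute with inverse limits. By (F4) it suffices to consider a minimal nilflow $Y=\mathcal N/\Gamma$, given by a continuous homomorphism $\phi:\mathbb R^m\to\mathcal N$. Since $Y$ is connected, we may take $\mathcal N$ connected and simply connected.

Apply (F5) to $\Theta(t)=(\phi(p_i(t)))_i$ and a diagonal point of $Y^{d+1}$. The closure of its $\Theta$-orbit contains its $A'$-orbit. Thus $N_\ell(Y)\subseteq N_p(Y)$. The reverse inclusion is clear, which proves (6).

Now let $(U_i)$ be void for $p$. The sets $O_i=\operatorname{int}\pi_\infty U_i$ form a tuple that is void for $p$, and hence for $\ell$ by (6). By Lemma 4.1, $(\psi O_i)$ is void for $\ell$, and hence for $p$. Since $\pi_{d-1}U_i\subseteq\overline{\psi O_i}$, the theorem follows from (1). ∎

## 7. Proof of Corollary D

By Lemma 2.1 for the trivial factor, statement 1 holds exactly when no tuple of nonempty open sets is void.

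**1 ⇒ 2.** The condition on the differences is immediate. Given nonempty open sets $U_i,V_i$ for $1\le i\le d$, minimality gives $g_i$ with $U_0=\bigcap_iT^{-g_i}U_i\ne\emptyset$. Choose $x\in U_0$ and $n$ with $T^{p_i(n)}x\in T^{-g_i}V_i$ for all $i$. Then $R_n$ maps $(T^{g_i}x)_i\in\prod U_i$ into $\prod V_i$.

**2 ⇒ 3** is immediate.

**3 ⇒ 1.** Transitivity of $(R_n)$ makes each $H_{0i}$ transitive, and it passes to factors. By Theorem B and (F4), it suffices to prove $N_p(X)=X^{d+1}$ when $X$ is a minimal nilsystem.

Let $\Lambda\le\mathbb Z^m$ be the finite-index subgroup preserving the connected components of $X$. It acts minimally on each of them. Fix components $C_0,\dots,C_d$. As $(R_n)$ is transitive, there is $n_0$ with $T^{p_i(n_0)}C_0=C_i$ for all $i$. Choose $M\ge1$ such that all the maps
$$q_i(n)=p_i(n_0+Mn)-p_i(n_0)$$
take values in $\Lambda$. Fix $x\in C_0$. It suffices to show that $\{(T^{v+q_i(n)}x)_{i=0}^d:v\in\Lambda,\ n\in\mathbb Z^r\}$ is dense in $C_0^{d+1}$.

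Suppose it is not. By (F6) and Weyl's theorem, there are characters $\chi_0,\dots,\chi_d$ of the torus of $C_0$, not all trivial, such that
$$\prod_{i=0}^d\chi_i(T^{v+q_i(n)}x)\quad\text{is independent of }(v,n).$$
The tuples $(\chi_i)$ with this property form a group. It is invariant under the linear parts of the $T^v$, $v\in\Lambda$, acting on all the $\chi_i$ simultaneously. These linear parts commute and are unipotent, so they fix some nontrivial tuple in this group.

For that tuple, $\chi_i\circ T^v=\lambda_i(v)\chi_i$ with characters $\lambda_i$ of $\Lambda$. Therefore
$$\prod_{i=0}^d\lambda_i=1,\qquad\prod_{i=1}^d\lambda_i(q_i(n))=1\quad\text{for all }n.$$
Some $\chi_i$ with $i\ge1$ is nontrivial. Otherwise $\lambda_0=1$, and minimality would make $\chi_0$ trivial too.

Extend each $\lambda_i$ to a character of $\mathbb Z^m$. Define continuous eigenfunctions on $X$ by $\varphi_i(T^gz)=\lambda_i(g)\chi_i(z)$ for $z\in C_0$. The function $\varphi_1\otimes\dots\otimes\varphi_d$ maps $X^d$ onto the unit circle, and $R_n$ multiplies it by
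$$\omega(n)=\prod_{i=1}^d\lambda_i(p_i(n)).$$
Transitivity of $(R_n)$ forces the values of $\omega$ to be dense in the circle.

On the other hand, $\omega$ is a polynomial phase that is constant on $n_0+M\mathbb Z^r$. Its nonconstant coefficients are therefore rational, so it takes finitely many values. This contradiction completes the proof. ∎
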